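\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\hc}{\widehat c}
\newcommand{\hC}{\widehat C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Combinatorial truncation]{Convergence and Polynomiality of Combinatorial Truncation for Arbitrary Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

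\begin{abstract}
Asgari and Kaveh proved a combinatorial analogue of Arthur's convergence and polynomiality theorems for acute simplicial fans, under a sufficient decay condition. We remove both assumptions on the fan and replace the decay condition by one that is necessary and sufficient. When it fails, the truncated integral can converge absolutely only for polytopes in a finite union of hyperplanes. Polynomiality needs no decay assumption: a single polynomial gives the value of the integral at every polytope for which it converges absolutely. We also determine, for every fan, the optimal decay condition on the local alternating sums. For lattice sums we prove an exact convergence criterion and quasi-polynomiality, and we show that polynomiality can fail.
\end{abstract}

\maketitle

\section{Introduction}

Arthur's trace formula begins with a truncated kernel whose integral converges absolutely and is a polynomial in the truncation parameter \cite{Ar78,Ar81}. Asgari and Kaveh \cite{AK} formulated these two properties for functions attached to the cones of a fan, and proved them for a restricted class of fans. The aim of this paper is to determine exactly when they hold, for the normal fan of any polytope.

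\subsection*{Combinatorial truncation}
Let $V$ be a Euclidean space of dimension $n\geq1$ and let $\Sigma$ be the outer normal fan of a full dimensional polytope. Let $\cV(\Sigma)$ be the space of functions $h:V\to\R$ that are linear on each cone. Through support functions, the set $\cP(\Sigma)$ of polytopes with normal fan $\Sigma$ is a nonempty open cone in $\cV(\Sigma)$. For $\sigma\in\Sigma$, write $V_\sigma$ for its span and $V^\sigma$ for the orthogonal complement.

A \emph{family} is a collection of locally integrable Borel functions $K_\sigma:V\to\C$, $\sigma\in\Sigma$, with $K_\sigma$ invariant under translation by $V_\sigma$. For $h\in\cV(\Sigma)$ put
\[
k_h(x)=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}K_\sigma(x)\,
\one\bigl[\ip xw>h(w)\text{ for all }w\in\sigma\setminus\{0\}\bigr],
\qquad J_\Sigma(h)=\int_Vk_h(x)\,dx .
\]
When $h$ is the support function of $\Delta$, these are the truncated function $k_\Delta$ and the integral $J_\Sigma(\Delta)$ of \cite{AK}. For $\tau\preceq\sigma$ put
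\[
K_{\sigma,\tau}=\sum_{\tau\preceq\beta\preceq\sigma}(-1)^{\dim\beta}K_\beta .
\]

The main theorem of \cite{AK} assumes that $\Sigma$ is simplicial and \emph{acute}, meaning that no two edges of a cone form an obtuse angle. It also assumes that the $K_\sigma$ are continuous and that every $K_{\sigma,\tau}$ decreases rapidly on all shifted neighborhoods of a certain cone $S_\sigma^\tau$. The conclusion is that $J_\Sigma(\Delta)$ converges absolutely and is a polynomial on $\cP(\Sigma)$.

\subsection*{Main results}
From now on $\Sigma$ need not be simplicial or acute. For $\tau\preceq\sigma$, let $\sigma/\tau$ be the orthogonal projection of $\sigma$ to $V^\tau$. Define
\begin{equation}\label{eq:f}
f_\tau(x)=\sum_{\sigma\succeq\tau}(-1)^{\dim\sigma-\dim\tau}K_\sigma(x)\,
\one\bigl[\ip xw>0\text{ for all }w\in(\sigma/\tau)\setminus\{0\}\bigr].
\end{equation}
This function is invariant under $V_\tau$, and we also regard it as a function on $V^\tau$. Our first result is Corollary \ref{cor:conv}.

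\begin{theorem*}[Convergence]
The integral $J_\Sigma(\Delta)$ converges absolutely for every $\Delta\in\cP(\Sigma)$ if and only if $f_\tau\in L^1(V^\tau)$ for every $\tau\in\Sigma$. In that case $k_h$ is integrable for all $h\in\cV(\Sigma)$. Otherwise, the $h$ for which $k_h$ is integrable lie in a union of fewer than $|\Sigma|^2$ affine hyperplanes, where $|\Sigma|$ is the number of cones.
\end{theorem*}

The $f_\tau$ can be prescribed freely (Proposition \ref{prop:dec}). So the families that converge for all polytopes are parametrized, up to null sets, by $\bigoplus_\tau L^1(V^\tau)$. Our second result (Theorem \ref{th:poly}) holds in both cases of the first.

\begin{theorem*}[Polynomiality]
For every family there is a polynomial $P$ on $\cV(\Sigma)$, of degree at most $n$, such that $J_\Sigma(h)=P(h)$ whenever $k_h$ is integrable.
\end{theorem*}

The hypothesis in \cite{AK} is local: each condition involves only the faces of one cone. Theorems \ref{th:rapid} and \ref{th:weighted} give local conditions for all fans. We call $F$ \emph{rapidly decreasing} on a set if $(1+|x|)^NF(x)$ is bounded there for every $N$.

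\begin{theorem*}[Local conditions]
Suppose that
\begin{equation}\label{eq:local}
\int_{\sigma/\tau}|K_{\sigma,\tau}(y)|\,(1+|y|)^{\dim\tau}\,dy<\infty
\quad\text{for all maximal $\sigma$ and all $\tau\preceq\sigma$}.
\end{equation}
Then $J_\Sigma$ converges absolutely, and is a polynomial, on all of $\cV(\Sigma)$. Moreover, $k_\Delta$ is rapidly decreasing for every $\Delta\in\cP(\Sigma)$ if and only if $K_{\sigma,\tau}$ is rapidly decreasing on $\sigma/\tau$ for all these pairs. For simplicial $\Sigma$, this holds if and only if $K_{\sigma,0}$ is rapidly decreasing on $\sigma$ for every $\sigma\in\Sigma$.
\end{theorem*}

For an acute simplicial fan, $S_\sigma^0$ is the relative interior of $\sigma$. The last assertion therefore contains the main theorem of \cite{AK}. It also shows that the conditions there with $\tau\ne0$, and the shifted neighborhoods, can be dropped. The obtuse counterexample in \cite[\S3]{AK} concerns a hypothesis imposed on $S_\sigma^0$, which for an obtuse cone is only a part of $\sigma$.

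The exponent in \eqref{eq:local} cannot be lowered in general. Theorem \ref{th:optimal} gives the optimal weight for each individual fan.

\subsection*{A simple example}
Let $n\ge2$ and let $w$ span a ray $\rho\in\Sigma$. Take $K_\rho=1$, $K_0(x)=\one[\ip xw>1]$, and all other $K_\sigma$ zero. Then
\[
k_h(x)=\one[\ip xw>1]-\one[\ip xw>h(w)],
\]
which is integrable exactly when $h(w)=1$. So exceptional hyperplanes do occur, and convergence at one polytope does not imply convergence at the others. We do not determine the exact set of convergence for a general family in the exceptional case.

\subsection*{Discrete versions of the results}
Suppose the integral is replaced by a sum over a lattice. Convergence for all lattice polytopes is then equivalent to summability of the $f_\tau$ (Theorem \ref{th:dconv}), and the sum is a quasi-polynomial wherever it converges absolutely (Theorem \ref{th:dpoly}). It need not be a polynomial, even for a Weyl fan. Example \ref{ex:quasi} shows that the discrete polynomiality theorem in the arXiv version of \cite{AK} needs this correction.

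\subsection*{Relation with earlier work}
The functions $\Gamma$ and $s$ used below are due to Arthur \cite{Ar78,Ar81} for Weyl chambers. Their extensions to arbitrary cones, and that of the Langlands combinatorial lemma, are found in the work of Schneider \cite{Sch}, Zheng and Zydor \cite{ZZ}, and Zydor \cite{Zy}. We include proofs of what we need from this theory. Proposition \ref{prop:dec} is a pointwise form, for general fans, of the computation in \cite[\S4]{AK}; see also \cite[\S1.2]{Zy}. The sufficiency of our criterion follows directly from it. The new points are the necessity and the hyperplane alternative, polynomiality without hypotheses, and the exact local conditions.

Zydor \cite{Zy} and Sakellaridis \cite{Sa} use general fans to regularize integrals of automorphic and asymptotically finite functions, and \cite{Zy} gives a convergence criterion for periods in terms of exponents. No asymptotic expansion is assumed here. Volumes of truncated cones like those in Lemma \ref{lem:Gamma} are studied in \cite{NR}. The cutoff in Section \ref{sec:poly} is Graf's construction from $N$-body scattering theory \cite{Gr}, \cite[Chapter 5]{DG}.

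\section{Preliminaries}

\subsection{Cones and fans}
All cones called $\sigma,\tau,\beta,\dots$ are closed, polyhedral and pointed, and $\sigma^\circ$ is the relative interior. We write $x=x_\tau+x^\tau$ with $x_\tau\in V_\tau$ and $x^\tau\in V^\tau$. For $\beta\preceq\tau$, put $V_\tau^\beta=V_\tau\cap V^\beta$ and let $x_\tau^\beta$ be the projection of $x$ to this space. The cones $\tau/\beta$, $\tau\succeq\beta$, form a complete fan $\Sigma/\beta$ in $V^\beta$. Subspaces carry Euclidean measure, and the zero space has mass one.

For $\beta\preceq\tau$ define
\[
c_\tau^\beta(x)=\one\bigl[x_\tau^\beta\in(\tau/\beta)^\circ\bigr],\qquad
\hc_\tau^{\,\beta}(x)=\one\bigl[\ip xw>0\text{ for all }w\in(\tau/\beta)\setminus\{0\}\bigr].
\]
Both depend only on $x_\tau^\beta$, and both equal $1$ if $\beta=\tau$. For a facet $\phi$ of $\tau$, let $b_\tau^\phi\in V_\tau$ be its inward unit normal. Then
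\begin{equation}\label{eq:c}
c_\tau^\beta(x)=1\iff \ip x{b_\tau^\phi}>0\text{ for all facets $\phi$ of $\tau$ containing $\beta$}.
\end{equation}
We shall use Euler's relation: $\sum_{\beta\preceq\gamma\preceq\tau}(-1)^{\dim\gamma}=0$ if $\beta\ne\tau$.

\subsection{Polytopes}
For $h\in\cV(\Sigma)$, let $h_\tau\in V_\tau$ be the vector with $h=\ip{h_\tau}{\cdot}$ on $\tau$. Then $(h_\tau)_\beta=h_\beta$ for $\beta\preceq\tau$. If $h$ is the support function of $\Delta\in\cP(\Sigma)$, the face of $\Delta$ corresponding to $\tau$ has affine hull $h_\tau+V^\tau$.

For $\tau\neq\tau'$ the linear map $h\mapsto h_\tau-h_{\tau'}$ is nonzero. If $V_\tau\ne V_{\tau'}$, this is seen on linear functions $h$. If $V_\tau=V_{\tau'}$, it holds because distinct faces of a polytope have distinct affine hulls.

We call $h$ \emph{generic} if the vectors $h_\tau$ are pairwise distinct. In that case $h_\tau\notin V_\beta$ for each proper face $\beta$ of $\tau$.

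\subsection{The Langlands combinatorial lemma}
The next lemma is a variant of a result of \cite{ZZ}; see also \cite[\S1.2]{Zy}.

\begin{lemma}\label{lem:vanish}
Let $\tau\neq0$ and $x,y\in V_\tau$. If $\ip xy>0$, or if $x=y=0$, then
\[
\sum_{\beta\preceq\tau}(-1)^{\dim\beta}\,\hc_\beta^{\,0}(y)\,c_\tau^\beta(x)=0.
\]
\end{lemma}

\begin{proof}
If $x=y=0$, every term vanishes. Suppose $\ip xy>0$. Subtract from $x$ a small vector of $\tau^\circ$, and from $y$ a small vector of $V_\tau$ that is positive on $\tau\setminus\{0\}$. This changes no term. So we may assume that $x$ is orthogonal to no facet normal and $y$ to no edge of $\tau$.

Let $\chi$ be the additive Euler characteristic, equal to $(-1)^k$ on a relatively open convex polyhedron of dimension $k$ \cite[Chapter 4]{vdD}. Put
\[
X=\{u\in\tau:\ \ip yu\ge0,\ u+\epsilon x\in\tau\text{ for all small }\epsilon>0\}.
\]
By \eqref{eq:c}, $X$ is the disjoint union of the sets $\beta^\circ\cap\{\ip y\cdot\ge0\}$ over the faces with $c_\tau^\beta(x)=1$. If $y$ is positive on all edges of $\beta$, this set is $\beta^\circ$. Otherwise it is empty, or it consists of two cells of consecutive dimensions. Its Euler characteristic is therefore $(-1)^{\dim\beta}\hc_\beta^{\,0}(y)$, and the sum in the lemma is $\chi(X)$.

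Since $\ip xy>0$, a line with direction $x$ meets $X$ in the empty set or in an interval $[a,b)$ with $-\infty<a<b\le\infty$. All these sets have $\chi=0$. Projecting along $x$ gives $\chi(X)=0$.
\end{proof}

Define matrices indexed by $\Sigma$ by
\[
C(x)_{\beta\tau}=c_\tau^\beta(x),\qquad \hC(x)_{\beta\tau}=(-1)^{\dim\tau-\dim\beta}\,\hc_\tau^{\,\beta}(x)
\]
for $\beta\preceq\tau$, with all other entries zero. Lemma \ref{lem:vanish}, applied to $\tau/\beta$ with both vectors equal to $x_\tau^\beta$, gives the Langlands combinatorial lemma
\begin{equation}\label{eq:Langlands}
\hC(x)\,C(x)=I,\qquad\text{and hence}\qquad C(x)\,\hC(x)=I.
\end{equation}

\subsection{The function $\Gamma$}
For $x,T\in V_\tau$ put
\[
\Gamma_\tau(x,T)=\sum_{\beta\preceq\tau}(-1)^{\dim\beta}\,\hc_\beta^{\,0}(x-T)\,c_\tau^\beta(x),
\qquad B_\tau(T)=\{x\in V_\tau:\ip x{x-T}\le0\}.
\]
The set $B_\tau(T)$ is the closed ball with diameter $[0,T]$. Its unique point of largest norm is $T$.

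\begin{lemma}\label{lem:Gamma}
Let $d=\dim\tau$ and $T\in V_\tau$.
\begin{itemize}
\item[(a)] The function $\Gamma_\tau(\cdot,T)$ is bounded and vanishes outside $B_\tau(T)$.
\item[(b)] If $T\notin V_\beta$ for all proper faces $\beta$, then $T$ is in the closure of an open subset of $V_\tau$ on which $\Gamma_\tau(\cdot,T)$ is a nonzero constant.
\item[(c)] The integral $v_\tau(T)=\int_{V_\tau}\Gamma_\tau(x,T)\,dx$ is the polynomial
\[
v_\tau(T)=\frac1{d!}\sum_{0=\tau_0\prec\tau_1\prec\dots\prec\tau_d=\tau}\ \prod_{i=1}^d\ip T{b_{\tau_i}^{\tau_{i-1}}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:vanish}.

In (b), the functions $c_\tau^\beta$ are constant near $T$. So for small $y$ we have $\Gamma_\tau(T+y,T)=\sum_\beta a_\beta\hc_\beta^{\,0}(y)$, with constants $a_\beta$ and $a_\tau=\pm1$. Choose a minimal $\beta$ with $a_\beta\ne0$. The $y\in V_\tau$ that are positive on the edges of $\beta$ and negative on the other edges of $\tau$ form a nonempty open cone, because $\beta$ is a face. On this cone the sum equals $a_\beta$.

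Part (c) is immediate for $d\le1$. In general, \eqref{eq:Langlands} gives
\[
\hC(x-T'-T)C(x)=\bigl(\hC(x-T'-T)C(x-T')\bigr)\bigl(\hC(x-T')C(x)\bigr).
\]
The $(0,\tau)$ entry of this identity is
\[
\Gamma_\tau(x,T+T')=\sum_{\beta\preceq\tau}\Gamma_\beta\bigl((x-T')_\beta,T_\beta\bigr)\,\Gamma_{\tau/\beta}\bigl(x^\beta,(T')^\beta\bigr).
\]
Take $T'=tT$ with $t>0$ and integrate over $V_\tau$. By scaling,
\[
(1+t)^dv_\tau(T)=\sum_{\beta\preceq\tau}t^{d-\dim\beta}\,v_\beta(T_\beta)\,v_{\tau/\beta}(T^\beta).
\]
The coefficient of $t$ gives $d\,v_\tau(T)=\sum_\phi\ip T{b_\tau^\phi}\,v_\phi(T_\phi)$, summed over the facets. Induction on $d$ finishes the proof.
\end{proof}

\section{Convergence}

\subsection{A decomposition of the truncated function}

\begin{proposition}\label{prop:dec}
The map $(K_\sigma)\mapsto(f_\tau)$ is a bijection from the set of families to itself, with inverse
\begin{equation}\label{eq:inv}
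K_\sigma=\sum_{\tau\succeq\sigma}c_\tau^\sigma f_\tau .
\end{equation}
For all $h\in\cV(\Sigma)$ and $x\in V$,
\begin{equation}\label{eq:dec}
k_h(x)=\sum_{\tau\in\Sigma}F_\tau(x),\qquad\text{where}\quad F_\tau(x)=f_\tau(x^\tau)\,\Gamma_\tau(x_\tau,h_\tau).
\end{equation}
\end{proposition}

\begin{proof}
Both \eqref{eq:f} and \eqref{eq:inv} send families to families. In vector notation they read $f=\hC K$ and $K=Cf$, so they are mutually inverse by \eqref{eq:Langlands}. For $\sigma\preceq\tau$, the indicator multiplying $K_\sigma$ in $k_h$ equals $\hc_\sigma^{\,0}(x_\tau-h_\tau)$. Substituting \eqref{eq:inv} and summing first over $\sigma$ gives \eqref{eq:dec}.
\end{proof}

The difficulty in proving necessity is that the terms of \eqref{eq:dec} may cancel at infinity, as they do in the example of the introduction. We shall locate the failure of integrability of each term on a compactification of $V$, and find a point where exactly one term fails.

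\subsection{Singular sets}
Choose a vector $w_\rho$ spanning each ray $\rho\in\Sigma(1)$. Embed $V$ in $[-\infty,\infty]^{\Sigma(1)}$ by $x\mapsto(\ip x{w_\rho})_\rho$ and let $\overline V$ be the closure. It is a compact Hausdorff space, and translation extends to a continuous action $\overline V\times V\to\overline V$.

Partition $\overline V$ into \emph{strata} according to which coordinates are $+\infty$, which are $-\infty$, and which are finite. Translations preserve each stratum $O$. Every point of $\overline O\setminus O$ has more infinite coordinates than the points of $O$.

Let $W$ be the span of the $w_\rho$ whose coordinates are finite on $O$. For $\xi\in O$ there is a unique $p\in W$ with $\ip p{w_\rho}=\xi_\rho$ for these $\rho$. The map $\xi\mapsto p$ is a homeomorphism $O\to W$ commuting with translations by $W$, and we use it to identify $O$ with $W$.

In this subsection and the next, \emph{small} has one of two fixed meanings: integrable, or rapidly decreasing. Let $F$ be a function on a subspace $L\subseteq V$. Its \emph{singular set} $Z(F)$ consists of the points of $\overline V$ having no neighborhood $N$ such that $F$ is small on $N\cap L$. It is a closed subset of the closure of $L$. By compactness, $F$ is small on the part of $L$ in any compact set disjoint from $Z(F)$. In particular, $F$ is small if and only if $Z(F)$ is empty.

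Write $Z_\tau=Z(f_\tau)$, with $f_\tau$ regarded as a function on $V^\tau$.

\begin{lemma}\label{lem:sing}
We have $Z(F_\tau)\subseteq Z_\tau+B_\tau(h_\tau)$. If $h$ is generic, then $Z_\tau+h_\tau\subseteq Z(F_\tau)$.
\end{lemma}

\begin{proof}
Put $B=B_\tau(h_\tau)$. A point outside the compact set $Z_\tau+B$ has a compact neighborhood $N$ disjoint from that set. Then $N-B$ is compact and disjoint from $Z_\tau$, so $f_\tau$ is small on $(N-B)\cap V^\tau$. If $x\in N\cap V$ and $F_\tau(x)\neq0$, then $x_\tau\in B$ and $x^\tau\in N-B$. Hence $F_\tau$ is small on $N\cap V$.

For the second claim, let $U$ be the open set of Lemma \ref{lem:Gamma}(b), and take $\zeta\in Z_\tau$ and $u\in U$. Any neighborhood of $\zeta+u$ contains $N'+U'$, for some neighborhood $N'$ of $\zeta$ and some open ball $U'\subseteq U$ about $u$. On $(N'\cap V^\tau)+U'$ the function $F_\tau(x)$ is a nonzero constant times $f_\tau(x^\tau)$, so it is not small. Thus $\zeta+u\in Z(F_\tau)$. Now let $u$ tend to $h_\tau$.
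\end{proof}

\subsection{The convergence criterion}

\begin{theorem}\label{th:conv}
If every $f_\tau$ is small on $V^\tau$, then $k_h$ is small for every $h\in\cV(\Sigma)$. Otherwise there are vectors $z_\tau\in V$, depending only on the family, with the following property: if $h$ is generic and $k_h$ is small, then
\begin{equation}\label{eq:tie}
h_\tau+z_\tau=h_{\tau'}+z_{\tau'}\quad\text{for some }\tau\ne\tau'.
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:dec} and Lemma \ref{lem:Gamma}(a).

Suppose some $Z_\tau$ is nonempty. Among the strata meeting $\bigcup_\tau Z_\tau$, choose one with the largest number of infinite coordinates, and call it $O\cong W$. Put
\[
\cB=\{\tau:Z_\tau\cap O\ne\emptyset\},\qquad Y_\tau=Z_\tau\cap O.
\]
By the choice of $O$ we have $Y_\tau=Z_\tau\cap\overline O$, so $Y_\tau$ is compact. The coordinates indexed by the rays of $\tau$ vanish on $Z_\tau$. Hence, for $\tau\in\cB$, we have $V_\tau\subseteq W$ and $Y_\tau\subseteq W\cap V^\tau$. By Lemma \ref{lem:sing},
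\begin{equation}\label{eq:upper}
Z(F_\tau)\cap O\subseteq Y_\tau+B_\tau(h_\tau)\quad(\tau\in\cB),\qquad
Z(F_\tau)\cap O=\emptyset\quad(\tau\notin\cB).
\end{equation}

Order $W$ totally, first by the norm and then lexicographically in fixed linear coordinates. Every nonempty compact subset has a greatest element. For $\tau\in\cB$ let $z_\tau$ be the greatest element of $Y_\tau$, and put $z_\tau=0$ for the other cones.

If $z\in Y_\tau$ and $u\in B_\tau(h_\tau)$, then $|z+u|^2=|z|^2+|u|^2$. The points of largest norm in $Y_\tau+B_\tau(h_\tau)$ are therefore the points $z+h_\tau$ with $|z|$ largest. The lexicographic order is translation invariant, so the greatest element of $Y_\tau+B_\tau(h_\tau)$ is $z_\tau+h_\tau$.

Let $h$ be generic and suppose \eqref{eq:tie} fails. Let $\xi=z_\tau+h_\tau$ be the greatest of the distinct points $z_{\tau'}+h_{\tau'}$, $\tau'\in\cB$. Lemma \ref{lem:sing} gives $\xi\in Z(F_\tau)$, and \eqref{eq:upper} gives $\xi\notin Z(F_{\tau'})$ for all $\tau'\ne\tau$. Thus on some neighborhood of $\xi$ all the other terms of \eqref{eq:dec} are small, while $F_\tau$ is not. So $k_h$ is not small.
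\end{proof}

\begin{corollary}\label{cor:conv}
The following are equivalent.
\begin{itemize}
\item[(a)] Every $f_\tau$ belongs to $L^1(V^\tau)$.
\item[(b)] The function $k_h$ is integrable for every $h\in\cV(\Sigma)$.
\item[(c)] The function $k_\Delta$ is integrable for every $\Delta\in\cP(\Sigma)$.
\item[(d)] The set of $h$ with $k_h$ integrable is not contained in a union of fewer than $|\Sigma|^2$ affine hyperplanes.
\item[(e)] For some generic $\Delta$, the function $k_{t\Delta}$ is integrable for more than $\binom{|\Sigma|}2$ values of $t>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{th:conv} gives (a)$\Rightarrow$(b). Clearly (b) implies (c), and (c) implies (d) and (e).

Suppose (a) fails. If $k_h$ is integrable, then $h_\tau-h_{\tau'}\in\{0,z_{\tau'}-z_\tau\}$ for some pair $\tau\neq\tau'$. These are at most $2\binom{|\Sigma|}2$ conditions, and each confines $h$ to a hyperplane. So (d) fails. Along the dilates of a generic polytope, each equation \eqref{eq:tie} has at most one solution. So (e) fails.
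\end{proof}

\subsection{Local conditions}
The next lemma compares $K_{\sigma,\gamma}$ with $f_\gamma$ near $\sigma/\gamma$.

\begin{lemma}\label{lem:compare}
For $\gamma\preceq\sigma$ in $\Sigma$,
\[
K_{\sigma,\gamma}=(-1)^{\dim\gamma}f_\gamma+\sum_{\tau\succ\gamma}e_\tau f_\tau,
\qquad e_\tau=\sum_{\gamma\preceq\beta\preceq\sigma\cap\tau}(-1)^{\dim\beta}c_\tau^\beta .
\]
There is a constant $A$ such that, for $\tau\succ\gamma$ and $x\in V^\gamma$ with $e_\tau(x)\ne0$,
\[
|x|\le A\bigl(|x^\tau|+\dist(x,\sigma/\gamma)\bigr).
\]
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:inv}. To prove the estimate, pass to $\Sigma/\gamma$ and assume $\gamma=0$. The function $e_\tau$ is invariant under positive scaling. If no constant works, there is a unit vector $p\in\sigma\cap V_\tau$ that is a limit of points where $e_\tau\ne0$.

Put $\alpha=\sigma\cap\tau$. If $e_\tau(x)\ne0$, then $x_\tau$ lies in the closed cone $\tau+V_\alpha=\tau-\alpha$. Hence $p+a\in\tau$ for some $a\in\alpha$. Also $p+a\in\sigma$, so $p+a\in\alpha$. Since $\alpha$ is a face of $\sigma$, it follows that $p\in\alpha$.

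Let $\pi\neq0$ be the face of $\alpha$ with $p\in\pi^\circ$. We have $\ip p{b_\tau^\phi}>0$ for every facet $\phi$ of $\tau$ not containing $\pi$. By \eqref{eq:c}, $c_\tau^\beta=c_\tau^{\beta\vee\pi}$ near $p$, where $\beta\vee\pi$ is the smallest face containing $\beta$ and $\pi$. So, near $p$,
\[
e_\tau=\sum_{\pi\preceq\delta\preceq\alpha}m(\delta)\,c_\tau^\delta,\qquad
m(\delta)=\sum_{\beta:\ \beta\vee\pi=\delta}(-1)^{\dim\beta}.
\]
For each such $\delta$, Euler's relation gives $\sum_{\pi\preceq\delta'\preceq\delta}m(\delta')=\sum_{\beta\preceq\delta}(-1)^{\dim\beta}=0$. By induction all $m(\delta)$ vanish. Thus $e_\tau=0$ near $p$, a contradiction.
\end{proof}

\begin{theorem}\label{th:rapid}
The following are equivalent.
\begin{itemize}
\item[(a)] The function $k_\Delta$ is rapidly decreasing on $V$ for every $\Delta\in\cP(\Sigma)$.
\item[(b)] Every $f_\tau$ is rapidly decreasing on $V^\tau$.
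\item[(c)] For all $\tau\preceq\sigma$ and $r\ge0$, the function $K_{\sigma,\tau}$ is rapidly decreasing on $\{x\in V^\tau:\dist(x,\sigma/\tau)\le r\}$.
\item[(d)] For all maximal $\sigma$ and all $\tau\preceq\sigma$, the function $K_{\sigma,\tau}$ is rapidly decreasing on $\sigma/\tau$.
\end{itemize}
If $\Sigma$ is simplicial, they are also equivalent to the following.
\begin{itemize}
\item[(e)] For every $\sigma\in\Sigma$, the function $K_{\sigma,0}$ is rapidly decreasing on $\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{th:conv} gives (a)$\Leftrightarrow$(b), because the open set $\cP(\Sigma)$ is not covered by finitely many hyperplanes.

Fix $\gamma$ and suppose $f_\tau$ is rapidly decreasing for all $\tau\succ\gamma$. By Lemma \ref{lem:compare}, $K_{\sigma,\gamma}-(-1)^{\dim\gamma}f_\gamma$ is rapidly decreasing on the part of $V^\gamma$ within any fixed distance of $\sigma/\gamma$. This proves (b)$\Rightarrow$(c). It also proves (d)$\Rightarrow$(b) by descending induction on $\gamma$, since the cones $\sigma/\gamma$ with $\sigma$ maximal cover $V^\gamma$. Clearly (c) implies (d) and (e).

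Assume (e), with $\Sigma$ simplicial. Identify cones with their sets of rays, so that $\tau\preceq\sigma$ correspond to $J\subseteq I$. Inclusion and exclusion gives
\[
K_{I,J}=\sum_{J'\subseteq J}(-1)^{|J'|}K_{I\setminus J',\emptyset}.
\]
Each term is rapidly decreasing on the cone $I\setminus J$, which projects onto $\sigma/\tau$. Since $K_{I,J}$ is invariant under $V_\tau$, condition (d) follows.
\end{proof}

\begin{theorem}\label{th:weighted}
Condition \eqref{eq:local} holds if and only if
\begin{equation}\label{eq:fw}
\int_{V^\tau}|f_\tau(y)|\,(1+|y|)^{\dim\tau}\,dy<\infty
\end{equation}
for every $\tau\in\Sigma$. In particular, \eqref{eq:local} implies that every $k_h$ is integrable.
\end{theorem}

\begin{proof}
Fix $\gamma$ and suppose \eqref{eq:fw} holds for all $\tau\succ\gamma$. Write $x\in\sigma/\gamma$ as $y+u$ with $y\in V^\tau$ and $u\in V_\tau^\gamma$. If $e_\tau(x)\ne0$, Lemma \ref{lem:compare} gives $|x|\le A|y|$. For fixed $y$, the admissible $u$ therefore have measure $O(|y|^{\dim\tau-\dim\gamma})$. Consequently
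\[
\int_{\sigma/\gamma}|e_\tau f_\tau|\,(1+|x|)^{\dim\gamma}\,dx
\le A'\int_{V^\tau}|f_\tau(y)|\,(1+|y|)^{\dim\tau}\,dy<\infty .
\]
So $K_{\sigma,\gamma}$ is integrable on $\sigma/\gamma$ with weight $(1+|x|)^{\dim\gamma}$ if and only if $f_\gamma$ is. Descending induction on $\gamma$ gives both implications.
\end{proof}

\subsection{Optimal weights}
In this subsection $\sigma$ always denotes a maximal cone. For $\gamma\preceq\tau\preceq\sigma$ and $y\in(\sigma/\tau)^\circ$, define
\[
s_{\sigma,\tau}^\gamma=\sum_{\gamma\preceq\beta\preceq\tau}(-1)^{\dim\tau-\dim\beta}\,\hc_\beta^{\,\gamma}\,c_\sigma^\beta,
\qquad
\omega_{\sigma,\tau}(y)=\sum_{\gamma\preceq\tau}\int_{V_\tau^\gamma}|s_{\sigma,\tau}^\gamma(y+u)|\,du .
\]
By \eqref{eq:c}, $s_{\sigma,\tau}^\gamma(x)$ vanishes unless $x^\tau\in(\sigma/\tau)^\circ$. The term $\gamma=\tau$ shows that $\omega_{\sigma,\tau}\ge1$.

\begin{theorem}\label{th:optimal}
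For each pair $\tau\preceq\sigma$, let $m_{\sigma,\tau}\geq0$ be a Borel function on $(\sigma/\tau)^\circ$ that is integrable on bounded sets. The following are equivalent.
\begin{itemize}
\item[(a)] For every family with $|K_{\sigma,\tau}|\le m_{\sigma,\tau}$ on $(\sigma/\tau)^\circ$ for all pairs, $k_\Delta$ is integrable for every $\Delta\in\cP(\Sigma)$.
\item[(b)] For all pairs, $\int_{(\sigma/\tau)^\circ}m_{\sigma,\tau}\,\omega_{\sigma,\tau}<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Off finitely many hyperplanes of $V^\beta$ we have $\sum_{\sigma\succeq\beta}c_\sigma^\beta=1$. Euler's relation gives
\[
(-1)^{\dim\beta}K_\beta=\sum_{\beta\preceq\tau\preceq\sigma}(-1)^{\dim\tau-\dim\beta}K_{\sigma,\tau}.
\]
Inserting both identities in \eqref{eq:f}, we obtain
\begin{equation}\label{eq:s}
(-1)^{\dim\gamma}f_\gamma=\sum_{\sigma\succeq\gamma}\ \sum_{\gamma\preceq\tau\preceq\sigma}s_{\sigma,\tau}^\gamma K_{\sigma,\tau}
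\quad\text{almost everywhere on }V^\gamma .
\end{equation}
Thus (b) implies (a), by Tonelli's theorem and Corollary \ref{cor:conv}.

For the converse, note that the restrictions of the $K_{\sigma,\tau}$ to $(\sigma/\tau)^\circ$ can be prescribed freely. Indeed, suppose $K_\beta$ has been defined for all $\beta\succ\tau$. The prescription determines $K_\tau$ on the disjoint open cones $(\sigma/\tau)^\circ$, and we set $K_\tau=0$ on the rest of $V^\tau$.

Prescribe $m_{\sigma,\tau}$ for one pair and $0$ for all the others. Then \eqref{eq:s} gives $|f_\gamma(x)|=|s_{\sigma,\tau}^\gamma(x)|\,m_{\sigma,\tau}(x^\tau)$ almost everywhere, for each $\gamma\preceq\tau$. By (a) and Corollary \ref{cor:conv}, these functions are integrable. Summing their integrals gives (b) for this pair.
\end{proof}

\begin{remark}
Let $\sigma$ be simplicial, with unit edge vectors $w_i$, $i\in I$, and dual basis $b_i$. Let $\tau$ correspond to $J\subsetneq I$. Then
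\[
s_{\sigma,\tau}^0(x)=\prod_{i\notin J}\one[\ip x{b_i}>0]\ \prod_{j\in J}\bigl(\one[\ip x{w_j}>0]-\one[\ip x{b_j}>0]\bigr).
\]
Suppose all $\ip{w_i}{w_j}$ are positive. For a suitable $\kappa>0$, this function equals $1$ at $\sum_{i\notin J}t_iw_i-\sum_{j\in J}\epsilon_jw_j$ whenever all $t_i>0$ and $0<\epsilon_j<\kappa\sum_it_i$. Hence $\omega_{\sigma,\tau}(y)$ is bounded below by a positive multiple of $(1+|y|)^{\dim\tau}$. So the weight in \eqref{eq:local} is optimal for such cones. For the fan of coordinate orthants, in contrast, $\omega_{\sigma,\tau}=1$ for all pairs.
\end{remark}

\subsection{The discrete case}
Let $M\subset V$ be a lattice of rank $n$ on which the inner product is rational, and suppose the cones of $\Sigma$ are generated by vectors of $M$. The projection $M^\tau$ of $M$ to $V^\tau$ is then a lattice. Put
\[
\cV(\Sigma,M)=\{h\in\cV(\Sigma):h_\sigma\in M\text{ for all maximal }\sigma\},\qquad
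S_\Sigma(h)=\sum_{m\in M}k_h(m).
\]
The group $\cV(\Sigma,M)$ is a lattice of full rank in $\cV(\Sigma)$. Its intersection $\cP(\Sigma,M)$ with $\cP(\Sigma)$ is the set of lattice polytopes with normal fan $\Sigma$.

\begin{theorem}\label{th:dconv}
The sum $S_\Sigma(\Delta)$ converges absolutely for every $\Delta\in\cP(\Sigma,M)$ if and only if each $f_\tau$ is absolutely summable over $M^\tau$. This holds, in particular, under the conditions of Theorem \ref{th:rapid}.
\end{theorem}

\begin{proof}
The number of points $m\in M$ with $m_\tau\in B_\tau(h_\tau)$ and a given value of $m^\tau$ is bounded. So \eqref{eq:dec} gives sufficiency.

For necessity, define singular sets using absolute summability, over $M^\tau$ for $f_\tau$ and over $M$ for $F_\tau$. By the same bound, the first inclusion of Lemma \ref{lem:sing} still holds. Suppose some $Z_\tau$ is nonempty. Choose $O$, $\cB$ and $Y_\tau$ as in the proof of Theorem \ref{th:conv}, so that \eqref{eq:upper} holds.

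Take a generic $h\in\cP(\Sigma,M)$, a cone $\tau\in\cB$ with $|h_\tau|$ largest, and $z\in Y_\tau$. Then $h_\tau\notin B_{\tau'}(h_{\tau'})$ for every other $\tau'\in\cB$. By Lemma \ref{lem:Gamma}(b), there is $u\in V_\tau$, also outside these balls, near which $\Gamma_\tau(\cdot,h_\tau)$ is a nonzero constant. Fix a compact set $E\subset V_\tau$ with $E+(M\cap V_\tau)=V_\tau$.

Consider the terms of \eqref{eq:dec} for $th$, where $t$ is a large integer. The function $\Gamma_\tau(\cdot,th_\tau)$ is a nonzero constant on $tu+E$. Every $y\in M^\tau$ is the projection of a point of $M\cap(y+tu+E)$. If $F_\tau$ were summable near the compact set $z+tu+E$, then $f_\tau$ would be summable near $z$. Hence $Z(F_\tau)$ meets $z+tu+E$.

For large $t$, this set is disjoint from $Y_{\tau'}+tB_{\tau'}(h_{\tau'})$ for every other $\tau'\in\cB$. By \eqref{eq:upper}, some point is singular for exactly one term of \eqref{eq:dec}. So $k_{th}$ is not absolutely summable.
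\end{proof}

\section{Polynomiality}\label{sec:poly}

\begin{theorem}\label{th:poly}
For every family there is a linear combination $P$ of the polynomials $h\mapsto v_\tau(h_\tau)$, $\tau\in\Sigma$, such that $J_\Sigma(h)=P(h)$ whenever $k_h$ is integrable. If all $f_\tau$ are integrable, then for every $h\in\cV(\Sigma)$,
\begin{equation}\label{eq:J}
J_\Sigma(h)=\sum_{\tau\in\Sigma}v_\tau(h_\tau)\int_{V^\tau}f_\tau(y)\,dy .
\end{equation}
\end{theorem}

In the exceptional case the terms of \eqref{eq:dec} cannot be integrated separately. We therefore use a cutoff that is compatible with all the splittings $V=V_\tau\oplus V^\tau$ at once.

\subsection{A compatible cutoff}
The following construction is due to Graf \cite{Gr}.

\begin{lemma}\label{lem:Graf}
There is a compact set $\Omega\subset V$ containing the unit ball such that, for all $\tau\in\Sigma$ and all $x$ with $|x_\tau|\le1$, we have $x\in\Omega$ if and only if $x^\tau\in\Omega$.
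\end{lemma}

\begin{proof}
Let $\mathcal U$ be the finite collection of subspaces spanned by sets of rays of $\Sigma$, including $0$. Write $x_U$ for the projection of $x$ to $U$. Choose $A>0$ such that
\[
|x_{U+U'}|^2\le A\bigl(|x_U|^2+|x_{U'}|^2\bigr)\qquad(x\in V,\ U,U'\in\mathcal U).
\]
Put $r_0=0$ and $r_{d+1}=r_d+A(r_d+1)+1$, and define
\[
q(x)=\max_{U\in\mathcal U}\bigl(|x|^2-|x_U|^2+r_{\dim U}\bigr),\qquad \Omega=\{x:q(x)\le r_n+1\}.
\]
Since $|x|^2\le q(x)\le|x|^2+r_n$, the set $\Omega$ is compact and contains the unit ball.

Suppose $|x_\tau|\le1$, and let $U$ attain the maximum, with $d=\dim U$. Comparison with the zero subspace gives $|x_U|^2\le r_d$. If $V_\tau\not\subseteq U$, then $U'=U+V_\tau$ satisfies
\[
r_{\dim U'}-|x_{U'}|^2\ge r_{d+1}-A(r_d+1)>r_d ,
\]
contradicting maximality. So the maximum may be taken over $U\supseteq V_\tau$, both at $x$ and at $x^\tau$. For these $U$, the quantity $|x|^2-|x_U|^2$ depends only on $x^\tau$. Hence $q(x)=q(x^\tau)$.
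\end{proof}

\subsection{Proof of polynomiality}

\begin{proof}[Proof of Theorem \ref{th:poly}]
For $R>0$ define the polynomial
\[
P_R(h)=\sum_{\tau\in\Sigma}v_\tau(h_\tau)\int_{R\Omega\cap V^\tau}f_\tau(y)\,dy .
\]
Its coefficients are finite by local integrability. Fix $h$ and take $R\ge\max_\tau|h_\tau|$. Wherever $F_\tau(x)\neq0$ we have $|x_\tau|\le R$, so $x\in R\Omega$ if and only if $x^\tau\in R\Omega$. By \eqref{eq:dec} and Fubini's theorem,
\[
\int_{R\Omega}k_h(x)\,dx=P_R(h).
\]

Let $D$ be the set of $h$ for which $k_h$ is integrable. By dominated convergence, $P_R\to J_\Sigma$ pointwise on $D$. The restrictions to $D$ of the polynomials $v_\tau(h_\tau)$ span a finite dimensional space of functions, and such a space is closed under pointwise limits. This proves the first assertion. If the $f_\tau$ are integrable, letting $R\to\infty$ gives \eqref{eq:J}.
\end{proof}

\subsection{The discrete case}
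We keep the notation of Theorem \ref{th:dconv}. Let
\[
\Lambda=\{h\in\cV(\Sigma):h_\tau\in M\text{ for all }\tau\in\Sigma\}.
\]
The projections to the $V_\tau$ are rational, so $\Lambda$ has finite index in $\cV(\Sigma,M)$.

\begin{theorem}\label{th:dpoly}
For every family and every coset of $\Lambda$ in $\cV(\Sigma,M)$, there is a polynomial of degree at most $n$ that equals $S_\Sigma(h)$ at each $h$ in the coset for which the sum converges absolutely.
\end{theorem}

We use the following theorem of Lawrence \cite{La} and Khovanskii and Pukhlikov \cite{KP}; see \cite[Chapter 13]{Ba}. Let $L$ be a lattice of rank $d$. There is a linear map $\Phi$, from the span of the indicator functions of rational polyhedra in $L\otimes\R$ to meromorphic functions of $\lambda$, with these properties:
\begin{itemize}
\item[(i)] $\Phi(F)=\sum_{u\in L}F(u)e^{\ip\lambda u}$ if $F$ has bounded support;
\item[(ii)] $\Phi(F(\cdot-\ell))=e^{\ip\lambda\ell}\Phi(F)$ for $\ell\in L$;
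\item[(iii)] $\Phi(F)$ is a linear combination of quotients $e^{\ip\lambda u}/\prod_i(1-e^{\ip\lambda{u_i}})$, each with at most $d$ factors in the denominator.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:dpoly}]
Fix a coset $g+\Lambda$, a cone $\tau$, and a rational vector $a\in V_\tau$. Put $L=M\cap V_\tau$. We first show that $\sum_{u\in L}\Gamma_\tau(a+u,h_\tau)$ is a polynomial of degree at most $\dim\tau$ for $h\in g+\Lambda$.

The function $c_\tau^\beta$ is invariant under $V_\beta$. So the term of $\Gamma_\tau(\cdot,h_\tau)$ indexed by $\beta$ is the translate by $h_\beta-g_\beta\in L$ of the corresponding term for $g$. By (i) and (ii),
\[
\sum_{u\in L}\Gamma_\tau(a+u,h_\tau)\,e^{\ip\lambda u}=\sum_{\beta\preceq\tau}e^{\ip\lambda{h_\beta-g_\beta}}\,\Phi_\beta(\lambda),
\]
with $\Phi_\beta$ independent of $h$. On a generic line through the origin, each $\Phi_\beta$ has a pole of order at most $\dim\tau$ at the origin, by (iii). Comparing constant terms on this line proves the claim.

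For $R\geq\max_\tau|h_\tau|$, Lemma \ref{lem:Graf} and \eqref{eq:dec} give
\[
\sum_{m\in M\cap R\Omega}k_h(m)=\sum_{\tau\in\Sigma}\ \sum_{y\in M^\tau\cap R\Omega}f_\tau(y)\sum_{u\in V_\tau\cap(M-y)}\Gamma_\tau(u,h_\tau).
\]
Each innermost sum is over a rational translate of $M\cap V_\tau$. For fixed $R$, the right side is therefore a polynomial of degree at most $n$ on $g+\Lambda$. Let $R\to\infty$ and conclude as in the proof of Theorem \ref{th:poly}.
\end{proof}

\begin{example}\label{ex:quasi}
Let $M=\Z^2$ and let $\Sigma$ be the Weyl fan of type $B_2$, with rays through $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)$. It is simplicial and acute. Let $\rho$ be the ray through $(1,1)$. Choose a continuous function $\varphi$ supported in $(-1,1)$ with $\varphi(0)=1$. Put
\[
K_0=K_\rho=K_{-\rho}=\varphi(x_1-x_2),
\]
and let all other $K_\sigma$ be zero.

The function $K_{\sigma,\tau}$ is nonzero only when $\tau=\pm\rho$, or when $\tau=0$ and $\sigma$ contains neither $\rho$ nor $-\rho$. In these cases the cone $S_\sigma^\tau$ of \cite{AK} is empty or its closure meets the diagonal only at the origin. So all the hypotheses of \cite{AK} hold.

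Let $\Delta$ be the octagon with vertices $(\pm2,\pm1)$ and $(\pm1,\pm2)$. For a positive integer $t$,
\[
k_{t\Delta}(x)=\varphi(x_1-x_2)\,\one\bigl[|x_1+x_2|\le3t\bigr],\qquad
S_\Sigma(t\Delta)=2\lfloor3t/2\rfloor+1 .
\]
This is not a polynomial in $t$. The obstruction is that $h_\rho=(3t/2,3t/2)$ need not lie in $M$, although all vertices of $t\Delta$ do.
\end{example}

\end{document}
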